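# A short proof of Cramér-type moderate deviations for degenerate U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drton, Han and Shi proved a Cramér-type moderate deviation theorem for degenerate U-statistics, and deduced a Gumbel limit for maxima of rank correlations. We give short, self-contained proofs of both results. The main step is Lindeberg's replacement argument with a multiplicative error, followed by one subtraction. It uses no spectral truncation, no Gaussian approximation theorem and no density estimate. It gives the range $o(n^{1/3})$ for every admissible spectrum, which is best possible in general. For Hoeffding's $D$, Blum–Kiefer–Rosenblatt's $R$ and Bergsma–Dassios–Yanagimoto's $\tau^*$, the condition $\log p=o(n^{1/8-\delta})$ becomes $\log p=o(n^{1/3})$.

## 1. The theorems

Let $Z_1,Z_2,\dots$ be i.i.d. random elements of a measurable space, and let $\xi_1,\xi_2,\dots$ be i.i.d. standard normal. For a symmetric kernel $h$ of order $m$, write

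$$U_n(h)=\binom nm^{-1}\sum_{1\le i_1<\dots<i_m\le n}h(Z_{i_1},\dots,Z_{i_m}),$$

and put $h_j(z_1,\dots,z_j)=\mathbb E\,h(z_1,\dots,z_j,Z_{j+1},\dots,Z_m)$.

**Hypothesis (H).** The kernel $h$ is bounded and symmetric, has order $m\ge2$, and satisfies $h_1(Z_1)=0$ a.s. Its second projection has the expansion in orthonormal eigenfunctions

$$h_2(z,z')=\sum_v\lambda_v\phi_v(z)\phi_v(z')\quad\text{a.e.},\qquad \lambda_1\ge\lambda_2\ge\dots\ge0,\quad\lambda_1>0.$$

Finally, for some constant $b$,

$$\sum_v\lambda_v\phi_v(Z_1)^2\le b^2\quad\text{a.s.}\tag{1}$$

Put $\Lambda=\sum_v\lambda_v$, which is at most $b^2$. Drton, Han and Shi [DHS] assume $\Lambda<\infty$ and $\sup_v\|\phi_v\|_\infty<\infty$ in place of (1). Their assumptions imply (1) with $b^2=\Lambda\sup_v\|\phi_v\|_\infty^2$.

**Theorem 1.** Assume (H). For every positive sequence $e_n\to0$,

$$\sup_{-\Lambda\le x\le e_nn^{1/3}}\left|\frac{\mathbb P\big\{\binom m2^{-1}(n-1)U_n(h)>x\big\}}{\mathbb P\big\{\sum_v\lambda_v(\xi_v^2-1)>x\big\}}-1\right|\longrightarrow0 .$$

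For the second theorem, consider an $n\times p$ data matrix whose rows are i.i.d. copies of a vector with mutually independent, continuously distributed coordinates. Let $h$ be a kernel on $(\mathbb R^2)^m$ that is *rank-based*: in the absence of ties, it depends only on the coordinatewise ranks of its $m$ arguments. Let $\hat U_{jl}$ be its U-statistic computed from columns $j<l$. Let $\mu$ be the multiplicity of $\lambda_1$, and put $\kappa=\prod_{v>\mu}(1-\lambda_v/\lambda_1)^{-1/2}$.

**Theorem 2.** Suppose that $h$ is rank-based and satisfies (H) for the uniform law on $[0,1]^2$. If $p=p_n\to\infty$ and $\log p=o(n^{1/3})$, then for every $t\in\mathbb R$,

$$\mathbb P\Big\{\frac{n-1}{\lambda_1\binom m2}\max_{j<l}\hat U_{jl}-4\log p-(\mu-2)\log\log p+\frac{\Lambda}{\lambda_1}\le t\Big\}\longrightarrow\exp\Big\{-\frac{2^{\mu/2-2}\kappa}{\Gamma(\mu/2)}\,e^{-t/2}\Big\}.$$

Taking $t$ to be the $(1-\alpha)$-quantile of the limit shows that the maximum-type test of [DHS] has asymptotic size $\alpha$.

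## 2. Previous work and what is new

**The known theorems.** Theorems 4.1 and 4.2 of [DHS] are Theorems 1 and 2 with $n^\theta$ in place of $n^{1/3}$. There $\theta=1/3$ if only finitely many eigenvalues are nonzero. Otherwise $\theta<1/3$, and $\theta$ depends on the decay of the eigenvalues. For $D$, $R$ and $\tau^*$ it is $1/8-\delta$, and this exponent is still used in recent work [Sh]. The authors of [DHS] ask for the optimal range.

I know of no other written proof of these theorems. Later moderate deviation results concern other statistics: finite-dimensional quadratic forms [FLS], self-normalized degenerate U-statistics [GSS], and studentized nondegenerate ones [WYZG].

**Norms of sums.** Relative-error approximation for norms of sums of infinite-dimensional vectors is much older. Osipov [Os] treated Hilbert space. Bentkus [Be] and Bentkus and Račkauskas [BR] proved $\mathbb P(\|S_n\|>r)\sim\mathbb P(\|G\|>r)$ for $r=o(n^{1/6})$, with a rate, in a Banach space setting. Here $S_n$ is a normalized sum and $G$ is its Gaussian limit. That approach uses anti-concentration estimates for Gaussian norms; see the account in [KMB].

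One could assemble Theorem 1 from such a result and the inequality of Arcones and Giné [AG], but this would only move the difficulty into the citations. None of these results is used here.

**What is new.** The main contribution is the proof, which replaces each imported result in [DHS] by a short direct argument.

| Step | In [DHS] | Here |
|---|---|---|
| Gaussian comparison | Spectral truncation, Zaitsev's theorem [Za], and five error terms to balance | Taylor's formula and a subtraction (Lemma 2) |
| The limit tail | Zolotarev's density and tail asymptotics [Zo] | One inequality for $\xi_1^2$ (Lemma 1) |
| Remainder terms | Full Hoeffding decomposition, [AG], and Orlicz norm bounds | One count of repeated indices (Lemma 3) |
| The maximum | Chen–Stein theorem [AGG] | A telescoping sum |

The proof also gives stronger statements than those of [DHS]. The range is $o(n^{1/3})$ however the eigenvalues decay. Section 5 shows that this range is optimal in general and that (1) is automatic, so uniformly bounded eigenfunctions are not needed. The power results of [DHS] are not discussed here.

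**Credit for ideas.** The replacement method is Lindeberg's [Li]. Ford, Harper and Lamzouri [FHL] obtained relative errors from it, in work on prime number races, by using test functions whose derivatives are controlled by the function itself. The observation added here is that a smooth cutoff is a difference of two such functions, each with Gaussian expectation of the order of the tail being estimated.

The expansion in Lemma 3 is the classical method for moments of U-statistics [Se, Chapter 5], with the dependence on the order of the moment retained. The polar representation in Lemma 1 is known as Craig's formula. The telescoping in Section 4 is in the spirit of Boppana and Spencer [BS].

## 3. Proof of Theorem 1

Dividing $h$ by $\lambda_1$, we assume in Sections 3 and 4 that $\lambda_1=1$. Constants $C$ may depend on the kernel, the law of $Z_1$ and the test function in use, but on nothing else.

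Work in $\ell^2$ with norm $|\cdot|$, and put

$$X_i=\big(\sqrt{\lambda_v}\,\phi_v(Z_i)\big)_v,\qquad S_n=\frac{X_1+\dots+X_n}{\sqrt n},\qquad G=\big(\sqrt{\lambda_v}\,\xi_v\big)_v .$$

Almost surely, $|X_i|\le b$ and $h_2(Z_i,Z_j)=\langle X_i,X_j\rangle$ for $i\ne j$. The eigenfunction equation gives $\lambda_v\mathbb E\phi_v(Z_1)=\mathbb E[h_1(Z_2)\phi_v(Z_2)]=0$. By this and orthonormality, $X_1$ and $G$ have mean zero and the same covariance. Also

$$\mathbb E\,e^{|G|^2/4}=\prod_v(1-\lambda_v/2)^{-1/2}<\infty.\tag{2}$$

Set

$$W_n=\binom m2^{-1}(n-1)U_n(h)+\Lambda,\qquad F(y)=\mathbb P(|G|^2>y).$$

By choosing points that nearly attain the supremum in Theorem 1, it suffices to prove that

$$\mathbb P(W_n>y_n)\sim F(y_n)\qquad\text{for every sequence }0\le y_n=o(n^{1/3}).\tag{3}$$

### 3.1 Shifting the Gaussian tail

Let $q(t)=\mathbb P(\xi_1^2>t)$.

**Lemma 1.** For $y\in\mathbb R$ and $t\ge0$, we have $F(y+t)\ge q(t)F(y)$. For each $a>1/2$ there is $c_a>0$ such that $q(t)\ge c_ae^{-at}$ for all $t\ge0$.

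*Proof.* Write $(\xi_1,\xi_2)$ in polar coordinates. The squared radius exceeds $s\ge0$ with probability $e^{-s/2}$ and is independent of the uniform angle $\Theta$. Hence

$$q(t)=\mathbb E\,e^{-tV}\quad(t\ge0),\qquad V=\frac1{2\cos^2\Theta}.$$

This gives the second claim with $c_a=\mathbb P(V\le a)$.

Two decreasing functions of $V$ are nonnegatively correlated, so $q(s+t)\ge q(s)q(t)$ for $s,t\ge0$. This also holds for $s<0$, where $q(s)=1$. Substitute $s=y-\sum_{v\ge2}\lambda_v\xi_v^2$ and take expectations. ∎

### 3.2 Replacement with relative error

**Lemma 2.** Let $\chi:\mathbb R\to[0,1]$ be a $C^3$ function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. If $0\le y=y_n=o(n^{1/3})$, then

$$\mathbb E\,\chi(|S_n|^2-y)=\mathbb E\,\chi(|G|^2-y)+o(F(y)).\tag{4}$$

*Proof.* Call a $C^3$ function $\psi:\mathbb R\to(0,\infty)$ *admissible* if it equals $e^t$ for $t\le-1$ and is constant for $t\ge1$. Both $(1-\chi)e^t+2\chi$ and $(1-\chi)e^t+\chi$ are admissible, and their difference is $\chi$. So it suffices to prove (4) with an admissible $\psi$ in place of $\chi$.

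Since $\psi$ is bounded away from zero on $[-1,1]$,

$$|\psi^{(j)}(t)|\le C\,\psi(t)\,\mathbf 1\{t\le1\}\qquad(j=1,2,3).\tag{5}$$

*Taylor expansion.* Put $f(w)=\psi(|w|^2-y)$ and $r=\sqrt{1+y}$. Then $r^3=o(\sqrt n)$, and we may assume $r\le\sqrt n$. For $w,u\in\ell^2$, let

$$\rho(s)=|w+su|^2-y,\qquad\varphi(s)=\psi(\rho(s))=f(w+su).$$

We have $\rho''=2|u|^2$, and $|\rho'(s)|\le2r|u|$ whenever $\rho(s)\le1$. By (5) and $r\ge1$,

$$|\varphi'|=|\psi'(\rho)\rho'|\le Cr|u|\,\varphi,\qquad|\varphi'''|=|\psi'''(\rho)\rho'^3+3\psi''(\rho)\rho'\rho''|\le Cr^3|u|^3\varphi.$$

The first bound controls $(\log\varphi)'$, so

$$e^{-Cr|u|}f(w)\le f(w+su)\le e^{Cr|u|}f(w)\qquad(0\le s\le1).\tag{6}$$

The second bound, (6) and Taylor's formula now give

$$|f(w+u)-T_w(u)|\le Cr^3|u|^3e^{Cr|u|}f(w),$$

where $T_w(u)=\varphi(0)+\varphi'(0)+\frac12\varphi''(0)$.

*Replacement.* For fixed $w$, the function $T_w(u)$ is a linear combination of $1$, $\langle w,u\rangle$, $\langle w,u\rangle^2$ and $|u|^2$. It therefore has the same expectation at $u=X_1/\sqrt n$ as at $u=G/\sqrt n$. Using $r\le\sqrt n$, $|X_1|\le b$ and (2), and then the lower bound in (6), we obtain for every $w$

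$$\Big|\mathbb Ef\Big(w+\frac G{\sqrt n}\Big)-\mathbb Ef\Big(w+\frac{X_1}{\sqrt n}\Big)\Big|\le\frac{Cr^3}{n^{3/2}}f(w)\le\frac{C'r^3}{n^{3/2}}\,\mathbb Ef\Big(w+\frac{X_1}{\sqrt n}\Big).\tag{7}$$

Let $G_1,\dots,G_n$ be independent copies of $G$, independent of the $X_i$, and put

$$a_i=\mathbb Ef\Big(\frac{G_1+\dots+G_i+X_{i+1}+\dots+X_n}{\sqrt n}\Big).$$

Apply (7) conditionally on all summands except the $i$-th. This gives

$$|a_i/a_{i-1}-1|\le C'r^3n^{-3/2}=o(1/n)$$

uniformly in $i$. Multiplying over $i$ yields $a_0=a_n+o(a_n)$. Here $a_0=\mathbb E\psi(|S_n|^2-y)$ and $a_n=\mathbb E\psi(|G|^2-y)$.

*The size of $a_n$.* Since $\psi(t)\le C\min(1,e^t)$, Lemma 1 gives

$$a_n\le C\,\mathbb E\min\big(1,e^{|G|^2-y}\big)=C\int_0^\infty e^{-t}F(y-t)\,dt\le C\,F(y)\int_0^\infty\frac{e^{-t}}{q(t)}\,dt.$$

The last integral is finite, by Lemma 1 with $a=3/4$. Hence $a_0-a_n=o(F(y))$. ∎

### 3.3 Counting repeated indices

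Write $\|\cdot\|_k$ for the $L^k$ norm.

**Lemma 3.** Let $g$ be a bounded symmetric kernel of order $m\ge1$, and let $1\le d\le m+1$. Suppose that $\mathbb E[g(Z_1,\dots,Z_m)\mid Z_1,\dots,Z_{d-1}]=0$. Then, for all $n\ge2m$ and all even $k\ge2$,

$$\|U_n(g)\|_k\le2^m\|g\|_\infty\,(2mk/n)^{d/2}.$$

*Proof.* Choose $k$ ordered $m$-tuples $I_1,\dots,I_k$, each uniform among the tuples of distinct indices in $\{1,\dots,n\}$. Choose them independently of one another and of the $Z_i$. Then

$$\mathbb E\,U_n(g)^k=\mathbb E\prod_{j=1}^kg(Z_{I_j}).$$

Fix the tuples. If one of them has fewer than $d$ indices that occur in other tuples, then the product has mean zero: integrate first over the variables that belong to that tuple alone.

Otherwise, at least $dk$ of the $mk$ positions hold an index that occurs more than once. At least half of these positions are *repeats*, meaning that their index has appeared at an earlier position. Thus

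$$\mathbb E\,U_n(g)^k\le\|g\|_\infty^k\,\mathbb P(\text{there are at least }dk/2\text{ repeats}).$$

Reveal the positions in order. Given the past, each is a repeat with probability at most $mk/(n-m)\le2mk/n$. There are at most $2^{mk}$ sets of $dk/2$ positions. So the last probability is at most $2^{mk}(2mk/n)^{dk/2}$. ∎

### 3.4 Proof of (3)

Let

$$g(z_1,\dots,z_m)=h(z_1,\dots,z_m)-\sum_{i<j}h_2(z_i,z_j).$$

This kernel is bounded and symmetric. Since $h_1=0$, its conditional mean given $Z_1,Z_2$ is zero. We have $U_n(h)=\binom m2U_n(h_2)+U_n(g)$ and $(n-1)U_n(h_2)=\frac1n\sum_{i\ne j}\langle X_i,X_j\rangle$. Therefore

$$W_n=|S_n|^2+\Delta_n,\qquad\Delta_n=\binom m2^{-1}(n-1)U_n(g)-\frac1n\sum_{i=1}^n\big(|X_i|^2-\Lambda\big).$$

Apply Lemma 3 to the first term of $\Delta_n$ with $d=3$, and to the second with order $1$ and $d=1$. This gives $\|\Delta_n\|_k\le Ck^{3/2}n^{-1/2}$ for even $k\ge2$.

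Fix $\varepsilon\in(0,1/2)$ and write $y=y_n$. Take $k=2\lfloor cn^{1/3}\rfloor$, with $c=c(\varepsilon)>0$ so small that $\|\Delta_n\|_k\le\varepsilon/e$. By Lemma 1, $F(y)\ge q(y)\ge c_1e^{-y}$. Since $y=o(n^{1/3})$, Markov's inequality gives

$$\mathbb P(|\Delta_n|>\varepsilon)\le e^{-k}=o(F(y)).$$

Hence

$$\mathbb P(|S_n|^2>y+\varepsilon)-o(F(y))\le\mathbb P(W_n>y)\le\mathbb P(|S_n|^2>y-\varepsilon)+o(F(y)).$$

On the left, apply Lemma 2 to a cutoff $\chi$ that rises from $0$ to $1$ on $[\varepsilon,2\varepsilon]$. On the right, apply it to one that rises on $[-2\varepsilon,-\varepsilon]$. We get

$$F(y+2\varepsilon)-o(F(y))\le\mathbb P(W_n>y)\le F(y-2\varepsilon)+o(F(y)).$$

By Lemma 1,

$$q(2\varepsilon)-o(1)\le\frac{\mathbb P(W_n>y)}{F(y)}\le\frac1{q(2\varepsilon)}+o(1).$$

Let $n\to\infty$ and then $\varepsilon\to0$. Since $q(2\varepsilon)\to1$, this proves (3), and with it Theorem 1. ∎

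## 4. Proof of Theorem 2

**The limit tail.** We first derive Zolotarev's formula for $F$. Let

$$Q(y)=\mathbb P(\xi_1^2+\dots+\xi_\mu^2>y),\qquad Y=\sum_{v>\mu}\lambda_v\xi_v^2,$$

so that $F(y)=\mathbb E\,Q(y-Y)$. L'Hôpital's rule gives $Q(y)\sim(y/2)^{\mu/2-1}e^{-y/2}/\Gamma(\mu/2)$ as $y\to\infty$. Hence $Q(y-Y)/Q(y)\to e^{Y/2}$ almost surely.

Lemma 1 applies to $Q$, which is a special case of $F$. It bounds this ratio by $e^{aY}/c_a$ for each $a>1/2$. Since $\lambda_{\mu+1}<1$, we can choose $a>1/2$ with

$$\mathbb Ee^{aY}=\prod_{v>\mu}(1-2a\lambda_v)^{-1/2}<\infty.$$

Dominated convergence and $\mathbb Ee^{Y/2}=\kappa$ give

$$F(y)\sim\frac{\kappa}{\Gamma(\mu/2)}\,(y/2)^{\mu/2-1}e^{-y/2}\qquad(y\to\infty).\tag{8}$$

**One pair.** Applying the marginal distribution functions preserves ranks almost surely. So we may assume that all entries of the data matrix are i.i.d. uniform. Put $y_n=4\log p+(\mu-2)\log\log p+t$.

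List the $M=\binom p2$ pairs of columns in any order. If the $i$-th pair is $(j,l)$, let

$$A_i=\Big\{\binom m2^{-1}(n-1)\hat U_{jl}+\Lambda>y_n\Big\}.$$

These events have a common probability $\beta$. By (3) and (8),

$$M\beta\sim\frac{p^2}2F(y_n)\longrightarrow L:=\frac{2^{\mu/2-2}\kappa}{\Gamma(\mu/2)}\,e^{-t/2}.\tag{9}$$

**Independence.** Each $A_i$ is independent of all the columns outside its pair.

Two events whose pairs share exactly one column are also independent. Indeed, the rank vectors $\sigma_1,\dots,\sigma_p$ of the columns are independent uniform permutations. The statistic of the pair $\{j,l\}$ depends only on $\sigma_j$ and $\sigma_l$, and is unchanged by relabelling the rows. So it is a function of $\sigma_l\sigma_j^{-1}$. For distinct $j,l,l'$, the permutations $\sigma_l\sigma_j^{-1}$ and $\sigma_{l'}\sigma_j^{-1}$ are independent and uniform given $\sigma_j$, and hence also unconditionally.

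**All pairs.** Let $B_i$ be the event that none of $A_1,\dots,A_i$ occurs, with $B_0$ the whole space. We must show that $\mathbb P(B_M)\to e^{-L}$.

Fix $i$. Among $A_1,\dots,A_{i-1}$, consider the events whose pairs are disjoint from the $i$-th pair, and let $B'$ be the event that none of these occurs. Then $B'\supseteq B_{i-1}$, and $B'$ is independent of $A_i$. With $H=B'\setminus B_{i-1}$, it follows that

$$\mathbb P(B_i)-(1-\beta)\mathbb P(B_{i-1})=\beta\,\mathbb P(B_{i-1})-\mathbb P(A_i\cap B_{i-1})=\mathbb P(A_i\cap H)-\beta\,\mathbb P(H).$$

The event $H$ is covered by the fewer than $2p$ events whose pairs share exactly one column with the $i$-th pair. Each of these is independent of $A_i$. So both $\mathbb P(A_i\cap H)$ and $\beta\,\mathbb P(H)$ lie in $[0,2p\beta^2]$. Iterating over $i$ and using (9),

$$|\mathbb P(B_M)-(1-\beta)^M|\le2pM\beta^2=O(1/p).$$

Finally, $(1-\beta)^M\to e^{-L}$ by (9). ∎

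The kernels of $D$, $R$ and $\tau^*$ are known to satisfy (H). Their eigenvalues are proportional to $(ij)^{-2}$, with eigenfunctions $2\cos(\pi iu)\cos(\pi jv)$ for $i,j\ge1$; see [DHS, Examples 2.1–2.3] and the references there. So all three tests have asymptotic size $\alpha$ whenever $p\to\infty$ and $\log p=o(n^{1/3})$.

## 5. Two complements

Neither of these is used above.

**Condition (1) is automatic.** Suppose that $h$ is bounded and that the integral operator with kernel $h_2$ is positive semidefinite. This operator is Hilbert–Schmidt, so the eigenfunction expansion holds in $L^2$. Let $\Phi_N=(\sqrt{\lambda_v}\phi_v)_{v\le N}$. For any set $A$ with $\mathbb P(Z_1\in A)>0$,

$$\big|\mathbb E[\Phi_N(Z_1)\mid Z_1\in A]\big|^2\le\sum_v\lambda_v\,\mathbb E[\phi_v(Z_1)\mid Z_1\in A]^2=\mathbb E[h_2(Z_1,Z_2)\mid Z_1,Z_2\in A]\le\|h\|_\infty .$$

Let $x$ be a point in the support of the law of $\Phi_N(Z_1)$. Take $A$ to be the preimage under $\Phi_N$ of a ball about $x$, and shrink the ball. This gives $|x|^2\le\|h\|_\infty$. Letting $N\to\infty$ proves (1) with $b^2=\|h\|_\infty$.

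By Cauchy–Schwarz, the expansion of $h_2$ then converges absolutely almost everywhere, necessarily to $h_2$. So Theorem 1 holds for every bounded symmetric kernel with $h_1=0$ whose second projection is nonzero and positive semidefinite.

**The range $o(n^{1/3})$ cannot be enlarged in general.** Let $Z_1$ be real and bounded, with mean $0$, variance $1$ and third moment $\gamma\ne0$. Take $h(z,z')=zz'$. Then $S_n=n^{-1/2}\sum_iZ_i$, $F=q$ and $\Delta_n=1-n^{-1}\sum_iZ_i^2$.

Cramér's theorem [Pe, Chapter VIII] states that, for $0\le t_n=O(n^{1/6})$,

$$\mathbb P(\pm S_n>t_n)\sim\mathbb P(\xi_1>t_n)\exp\Big(\pm\frac{\gamma t_n^3}{6\sqrt n}\Big).$$

For fixed $\varepsilon>0$, Lemma 3 with $d=1$ and $k$ a small multiple of $n$ shows that $\mathbb P(|\Delta_n|>\varepsilon)$ is exponentially small in $n$. Fix $s>0$, and apply Cramér's theorem at $t_n^2=sn^{1/3}\pm\varepsilon$. Letting $n\to\infty$ and then $\varepsilon\to0$, as in Section 3.4, gives

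$$\frac{\mathbb P(W_n>sn^{1/3})}{F(sn^{1/3})}\longrightarrow\cosh\big(\gamma s^{3/2}/6\big)>1.$$

So the sequence $e_n$ in Theorem 1 cannot be replaced by any positive constant. This does not rule out a larger range for particular kernels.

## References

[AG] M. A. Arcones and E. Giné, Limit theorems for U-processes, *Ann. Probab.* 21 (1993), 1494–1542.

[AGG] R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for Poisson approximations: the Chen–Stein method, *Ann. Probab.* 17 (1989), 9–25.

[Be] V. Bentkus, On large deviations in Banach spaces, *Theory Probab. Appl.* 31 (1987), 627–632.

[BR] V. Bentkus and A. Račkauskas, On probabilities of large deviations in Banach spaces, *Probab. Theory Related Fields* 86 (1990), 131–154.

[BS] R. Boppana and J. Spencer, A useful elementary correlation inequality, *J. Combin. Theory Ser. A* 50 (1989), 305–307.

[DHS] M. Drton, F. Han and H. Shi, High-dimensional consistent independence testing with maxima of rank correlations, *Ann. Statist.* 48 (2020), 3206–3227; arXiv:1812.06189.

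[FHL] K. Ford, A. J. Harper and Y. Lamzouri, Extreme biases in prime number races with many contestants, arXiv:1711.08539.

[FLS] X. Fang, S.-H. Liu and Q.-M. Shao, Cramér-type moderate deviation for quadratic forms with a fast rate, arXiv:2111.00679.

[GSS] L. Ge, H. Sang and Q.-M. Shao, Self-normalized moderate deviations for degenerate U-statistics, arXiv:2501.03915.

[KMB] A. K. Kuchibhotla, S. Mukherjee and D. Banerjee, High-dimensional CLT: improvements, non-uniform extensions and large deviations, arXiv:1806.06153.

[Li] J. W. Lindeberg, Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung, *Math. Z.* 15 (1922), 211–225.

[Os] L. V. Osipov, On the probabilities of large deviations for sums of independent random vectors, *Theory Probab. Appl.* 23 (1979), 490–506.

[Pe] V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.

[Se] R. J. Serfling, *Approximation Theorems of Mathematical Statistics*, Wiley, 1980.

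[Sh] H. Shi, A note on the finite-exceedance dependence principle for sum–maximum asymptotic independence, arXiv:2611.03351.

[WYZG] W. Wu, B. Yang, W.-X. Zhou and X. Guo, Cramér-type moderate deviations for high-dimensional U-statistics, arXiv:2612.09435.

[Za] A. Yu. Zaitsev, On the Gaussian approximation of convolutions under multidimensional analogues of S. N. Bernstein's inequality conditions, *Probab. Theory Related Fields* 74 (1987), 535–566.

[Zo] V. M. Zolotarev, Concerning a certain probability problem, *Theory Probab. Appl.* 6 (1961), 201–204.
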